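# Sierpiński carpet Julia sets of bicritical rational maps: a criterion, the possible periods, and a count

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a hyperbolic or postcritically finite rational map with two critical points, we show that finitely many explicit points decide whether the Julia set is a Sierpiński carpet. In degree two this gives a necessary and sufficient condition covering every hyperbolic map. We then determine exactly which periods occur for hyperbolic quadratic carpets. We also prove that, as the periods grow, all but an exponentially small proportion of the bitransitive and disjoint type hyperbolic components consist of carpet maps.

## 1. Introduction

A *carpet* is a set homeomorphic to the Sierpiński carpet. A rational map is *bicritical* if it has exactly two critical points; every quadratic map is bicritical. We write PCF for postcritically finite. If $U$ is a Fatou component of period $n$, a *root* of $U$ is a point of $\partial U$ fixed by $f^n$.

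A hyperbolic quadratic map with connected Julia set has one of three types [R].

- **Type B:** both critical points lie in one cycle of Fatou components.
- **Type C:** only one critical point lies in a periodic component.
- **Type D:** there are two attracting cycles.

If there is no attracting fixed point, each periodic component has three roots in type B and one root in types C and D.

### Previous results

Milnor and Tan [M1] found the first carpet Julia set. It is quadratic of type D, with periods $(3,4)$. Devaney, Fagella, Garijo and Jarque [DFGJ, Theorem B] proved the following for hyperbolic quadratic maps.

- Type B maps of period at most $4$ do not have carpet Julia sets.
- A type C map of period at least $3$ has a carpet Julia set if each root has the same period as its component.
- The same holds in type D if the two periods are at least $3$ and coprime.

Their Proposition 3.9 states that contact between the two cycles forces one period to divide the other, but the argument given there uses coprimality. Their theorem leaves open type B in every period $n\ge5$, and type D with periods that are not coprime.

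In arbitrary degree there are characterizations of carpets up to isotopy. Pilgrim [P1] relates contacts between Fatou components to periodic arcs. Gao, Zeng and Zhao [GZZ] prove that a PCF map with non-empty Fatou set has a carpet Julia set exactly when it is Thurston equivalent to an expanding Thurston map. These results do not say at which points contacts must occur. Davis and Park have announced a carpet criterion for quadratic matings [Da]. Hyperbolic components were counted, without regard to the topology of the Julia set, in [KR] and [GOV].

### New results

**Theorem 1.** *Let $f$ be bicritical of any degree $d\ge2$. Suppose that $f$ is hyperbolic with connected Julia set, or PCF with non-empty Fatou set. Then $J(f)$ is a carpet if and only if*

1. *no critical point lies on the boundary of a Fatou component, and*
2. *no root of a periodic Fatou component lies on the boundary of another periodic Fatou component.*

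Condition 1 is automatic for hyperbolic maps. In degree two the criterion simplifies further.

**Theorem 2.** *The Julia set of a hyperbolic quadratic rational map is a carpet if and only if both of the following hold.*

*(i) There is no attracting fixed point, and every root has the same period as its component.*

*(ii) If $U,V$ are periodic components in different cycles and the period of $U$ divides that of $V$, then the root of $V$ is not on $\partial U$.*

For type C this is the result of [DFGJ]. Condition (ii) is vacuous unless one period divides the other, and it cannot be dropped (Section 6).

**Theorem 3.** *Hyperbolic quadratic maps with carpet Julia set exist*

- *of type B and period $n$ if and only if $n\ge5$;*
- *of type C and period $n$ if and only if $n\ge3$;*
- *of type D and periods $(n,m)$ if and only if $n,m\ge3$ and $(n,m)\ne(3,3),(4,4)$.*

We count hyperbolic components in the moduli space of quadratic maps with labelled critical points. A *carpet component* is one whose maps have carpet Julia sets.

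**Theorem 4.**

*(a) Among type B components of period $n$, the proportion of carpet components is $1-O(2^{-n/2})$.*

*(b) Among type D components of periods $n\le m$, the proportion is $1-O(2^{-n/2})$, uniformly in $m$.*

*(c) Among type D components of periods $(3,m)$, the proportion tends to $5/23$ as $m\to\infty$.*

The proofs study finite invariant graphs of internal rays. The reduction to periodic contacts follows an idea of Pilgrim [P1]. The pull-back arguments are modelled on the analysis of Levy cycles by Rees and Tan [T]. Section 5 uses the cutting and twisting method of [P3].

## 2. Reduction to a periodic contact

A hyperbolic map with connected Julia set is conjugate near its Julia set, by a homeomorphism of the sphere, to a PCF map with the same degrees on corresponding Fatou components [Mc1, M3]. A simply connected Fatou component cannot contain both critical points of a bicritical map, so this PCF map is again bicritical. It therefore suffices to treat PCF maps.

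Theorem 1 is immediate for polynomials and for $z^{-d}$. In these cases $J(f)$ is the boundary of a single periodic component, so it is not a carpet, and one of the two conditions fails.

**Standing assumptions for Sections 2–4.** The map $f$ is PCF and bicritical, has non-empty Fatou set, and is conjugate neither to a polynomial nor to $z^{-d}$. Its critical points are $c_1,c_2$, its critical values are $v_1,v_2$, and its postcritical set is $P$.

Then $|P|\ge3$ and every periodic component has period at least $2$. We use the following known facts.

- $J(f)$ is connected, locally connected and nowhere dense [M4], and every Fatou component is a Jordan domain [P2, Theorem 1.1]. By Whyburn's theorem [W], $J(f)$ is a carpet if and only if distinct Fatou components have disjoint closures.
- Each periodic component has a *center* and *internal rays*, given by the Böttcher coordinate. Exactly one ray lands at each boundary point. The first return map multiplies angles by $d$ or $d^2$.
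- $f$ strictly expands the hyperbolic metric of $\hat{\mathbb C}\setminus P$, uniformly on compact subsets of $\hat{\mathbb C}\setminus f^{-1}(P)$.

**Lemma 5.** *If a critical point lies on the boundary of a Fatou component, then $J(f)$ is not a carpet. If no critical point does, and $J(f)$ is not a carpet, then two distinct periodic components have a common periodic boundary point.*

*Proof.* Suppose $f(z)\in\partial W$ for a Fatou component $W$, and let $e$ be the local degree at $z$. Near $z$, the set $f^{-1}(W)$ consists of $e$ sectors. They belong to $e$ different components, because components are Jordan domains. This proves the first statement.

Now suppose no critical point is on the boundary of a component. The same observation shows that $P$ misses all these boundaries, and that distinct touching components have distinct touching images. So there are distinct periodic components $U,V$ with $X=\partial U\cap\partial V\neq\emptyset$. Let $g$ be an iterate fixing both. Then $g(X)\subset X$.

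Use the hyperbolic metric of $\hat{\mathbb C}\setminus P$. There are $r>0$ and $\lambda<1$ such that, for each $y\in X$, the inverse branch of $g$ sending $g(y)$ to $y$ is defined and $\lambda$-Lipschitz on $\overline B(g(y),r)$. The map $g$ restricts to coverings of the Jordan curves $\partial U$ and $\partial V$. Hence, for $r$ uniformly small, these branches send points of $X$ to points of $X$.

By compactness there are $x\in X$ and $k\ge1$ with $\operatorname{dist}(x,g^k(x))<(1-\lambda)r$. The composite of the branches along this orbit segment is a contraction of $X\cap\overline B(g^k(x),r)$ into itself. Its fixed point is periodic. ∎

## 3. Ray graphs

A *ray graph* $G$ is a finite union of cycles of periodic closed internal rays. Its vertices are centers and landing points, and its edges are the rays. The map $f$ restricts to a homeomorphism of $G$ and acts as a graph automorphism. Any critical point in $G$ is a center.

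We use two facts of plane topology.

- In a plane theta graph (three arcs with the same endpoints and disjoint interiors), the cyclic orders of the arcs at the two endpoints are opposite.
- An automorphism of a finite connected plane graph that preserves the cyclic order at every vertex is induced by an orientation-preserving homeomorphism of the sphere of the same order. By the Brouwer–Kerékjártó theorem, this homeomorphism is conjugate to a rotation.

**Lemma 6.** *Suppose that one of the following holds:*

- *every center of $G$ has valence two;*
- *no component of $G$ contains both critical points, and no component is disconnected by removing a center.*

*Let $\rho$ be the automorphism of a component induced by the first return of $f$. Then every vertex orbit of $\rho$ has length $1$ or $\operatorname{ord}\rho$.*

*Proof.* It suffices to show that $f$ preserves the cyclic order at each vertex. This is clear at non-critical vertices and at vertices of valence two.

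In the second case, take three edges at a critical center $c$. Join their other endpoints by a minimal tree in $G$ avoiding $c$. This gives a theta graph with endpoints $c$ and a non-critical vertex $y$. The map $f$ is injective on it and preserves the cyclic order at $y$. It therefore preserves the cyclic order at $c$. ∎

**Lemma 7.** *If one component of $G$ contains both critical points, then $G$ is connected.*

*Proof.* Here $P\subset G$, and $v_1,v_2$ lie in one component of $G$. A Jordan curve disjoint from $G$ therefore does not separate $v_1$ from $v_2$. Its preimage consists of $d$ Jordan curves, each mapped homeomorphically and each disjoint from $G$.

Suppose a smooth Jordan curve $\gamma$ disjoint from $G$ separates two components $H,H'$. By induction, every component of $f^{-k}(\gamma)$ maps homeomorphically onto $\gamma$. All these curves avoid a fixed forward invariant neighbourhood of $P$. By expansion, their lengths tend to zero uniformly as $k\to\infty$.

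If $f^k$ fixes $H$ and $H'$, then $f^{-k}(\gamma)$ separates them, and hence so does one of its components. But $H$ and $H'$ have positive diameter, so arbitrarily short curves cannot separate them. ∎

A *side* of a Jordan curve is a component of its complement.

**Lemma 8.** *Let $C\subset G$ be a Jordan curve.*

*(a) No iterate of $f$ maps a side of $C$ homeomorphically onto itself.*

*(b) If no curve $f^t(C)$, $t\ge0$, contains both critical points, then both sides of $C$ meet $P$.*

*Proof.* (a) Each side contains a sector at a center. High iterates of $f$ are not injective on this sector.

(b) Suppose a side $\Delta$ misses $P$. Let $C'\subset G$ be the Jordan curve with $f(C')=C$. It is also a forward image of $C$, so it contains at most one critical point. Thus $C$ contains at most one critical value.

Remove that value, if present, from $\overline\Delta$. The remaining set is simply connected and has $d$ disjoint lifts. The curve $C'$ minus its critical point is connected, so it lies in one lift. Hence a side of $C'$ maps homeomorphically onto $\Delta$, and this side also misses $P$.

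Repeat the argument. Since $G$ contains finitely many Jordan curves, some side recurs, contradicting (a). ∎

## 4. Proofs of Theorems 1 and 2

**Proposition 9.** *Suppose two distinct periodic components have a common periodic boundary point. Then at least one of the following holds.*

*(S) Some root has smaller period than its component.*

*(T) There are periodic components $U,V$ in different cycles such that the period of $U$ divides that of $V$ and a root of $V$ lies on $\partial U$.*

*(N) $d\ge3$, and two distinct components of one cycle have a common root.*

*Proof.* Assume that (S) fails.

**Step 1. If $U$ has period $n$ and $p\in\partial U$ has period $\ell$, then $n\mid\ell$.**

Suppose not. Put $r=\gcd(n,\ell)$, $a=n/r$ and $b=\ell/r$. Then $a\ge2$, and $b\ge2$ because (S) fails.

Let $G$ be the orbit of the ray of $U$ landing at $p$. A ray is determined by its endpoints, so this ray has period $\operatorname{lcm}(n,\ell)$. By the Chinese remainder theorem, $G$ consists of $r$ copies of the complete bipartite graph $K_{a,b}$, each with $a$ centers and $b$ landing points. Planarity gives $a=2$ or $b=2$.

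If a component contains both critical points, then $r=1$ by Lemma 7. Then $a=n=|P|\ge3$, so $b=2$ and all centers have valence two. Otherwise the second hypothesis of Lemma 6 holds. So Lemma 6 applies in either case. But the return automorphism has order $ab$ and an orbit of length $a$, with $1<a<ab$. This contradiction proves Step 1.

Now let $p\in\partial U\cap\partial V$ have period $N$, where $U\ne V$ are periodic. By Step 1, the rays of $U$ and $V$ landing at $p$ both have period $N$. They lie in different cycles of rays, since any iterate fixing $p$ fixes each of them. Let $G$ be the union of these two cycles.

Every landing point has valence two in $G$. Call the union of its two rays a *link*. There are $N$ links, they have disjoint interiors, and $f$ permutes them cyclically.

**Step 2. If $U,V$ are in different cycles, then (T) holds.**

Write their periods as $n=ra\le m=rb$ with $a,b$ coprime, and write $N=krab$. The graph $G$ has $r$ components. Each contains $a$ centers from the cycle of $U$ and $b$ centers from the cycle of $V$. Each of the former is joined to each of the latter by $k$ parallel links. Planarity gives $a\le2$.

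Suppose $a=2$, so that $b\ge3$. Let $x,y$ be the two $U$-centers of a component. Choose a link from each of $x,y$ to each $V$-center of the component. This gives two cyclic orders on the $V$-centers, and they are opposite by the fact about theta graphs. The choices at $x$ and at $y$ are independent, so neither order depends on the choices.

At most one of $x,y$ is critical. Hence $f$ preserves one of these orders, and therefore both. The return map exchanges $x$ and $y$, so it reverses the cyclic order seen from $x$. Its square therefore fixes every $V$-center. But it permutes these $b\ge3$ centers cyclically, a contradiction.

Thus $a=1$, so $n\mid m$ and $G$ has $n\ge2$ components. By Lemma 7, none contains both critical points.

Suppose $k\ge2$. Among the sides of Jordan curves formed by two parallel links, choose one, $\Delta$, that is minimal under inclusion. If $\Delta$ contained a center, two parallel links at that center would bound a smaller side. So $\Delta$ contains no center. Every point of $P$ is a center of $G$, so this contradicts Lemma 8(b). Hence $k=1$ and $N=m$, and $p$ is a root of $V$.

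**Step 3. If $U,V$ are in one cycle, then they have a common root.**

Let the period be $n$. Write $V=f^s(U)$ and $N=kn$, and let $L\ge2$ be the order of $s$ in $\mathbb Z/n$. Each component of $G$ has $L$ centers and $kL$ links. If $L\ge3$, it is a ring in which consecutive centers are joined by $k$ parallel links. If $L=2$, it consists of $2k$ parallel links. The return automorphism has order $kL$ and permutes the $L$ centers cyclically.

If $k=1$, then $p$ is a common root. Suppose $k\ge2$. Then the conclusion of Lemma 6 fails, so some component contains both critical points. By Lemma 7, $G$ is connected. Thus $P\subset G$ and $L=n=|P|\ge3$.

Let $u,v$ be the centers of $U,V$, and let $e_1,\dots,e_k$ be the links joining them, with their endpoints removed. Put $G'=G\setminus\bigcup e_i$. This is a connected graph that contains $P$ and is invariant under $f^n$.

Every Jordan curve in $G'$ consists of two parallel links, so none passes through both $u$ and $v$. Hence all the $e_i$ lie in one complementary component $\Delta$ of $G'$. Neither $u$ nor $v$ disconnects $G'$, so $\Delta\cap U$ and $\Delta\cap V$ are single sectors.

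The domain $\Delta$ is simply connected and misses $P$, and $f^n$ permutes the $e_i$. Let $h$ be the inverse branch of $f^n$ on $\Delta$ that sends $f^n(e_1)$ to $e_1$. Its image avoids $G'$ and meets $\Delta$, so $h(\Delta)\subset\Delta$. It maps each of the two sectors into itself, and acts on their intervals of angles as an affine contraction.

Each arc $h^t(e_1)$ consists of a ray of $U$ and a ray of $V$ landing together. As $t\to\infty$, their angles converge to angles fixed by $f^n$. The landing point depends continuously on the angle, so the two limiting rays land at a common root.

**Step 4. The conclusion of Step 3 is impossible if $d=2$.**

Construct $G$ again, with $p$ a common root. Now $k=1$, so $G$ is a disjoint union of Jordan curves. Each Fatou component of the cycle has at least two roots, so its return map does not have degree $2$. Thus both critical points belong to the cycle, and $P\subset G$.

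An innermost curve of $G$ has a side missing $P$. By Lemmas 8(b) and 7, $G$ is a single Jordan curve through both critical points and all $n\ge3$ centers.

Write $G=I_1\cup I_2$, where $I_1,I_2$ are arcs from $c_1$ to $c_2$. The set $f^{-1}(G)$ consists of four arcs from $c_1$ to $c_2$, which are alternately lifts of $f(I_1)$ and of $f(I_2)$. Hence $I_1$ and $I_2$ are adjacent among these four arcs. It follows that one side $\Delta$ of $G$ maps homeomorphically onto a side of $G$.

The circle homeomorphism $f|_G$ has an orbit of period $n\ge3$, so it preserves orientation. Therefore $f(\Delta)=\Delta$, contradicting Lemma 8(a). ∎

**Proof of Theorem 1.** Necessity follows from Whyburn's theorem and Lemma 5. For sufficiency, suppose that condition 1 holds and $J(f)$ is not a carpet. Lemma 5 and Proposition 9 give (S), (T) or (N). In case (S), a root of $U$ of smaller period $\ell$ also lies on $\partial f^\ell(U)$. So condition 2 fails in all three cases. ∎

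**Proof of Theorem 2.** By [M1, Lemma 8.2], a hyperbolic quadratic Julia set is either connected, or totally disconnected with both critical orbits attracted to a fixed point. In the latter case it is not a carpet and (i) fails.

In the connected case, pass to the PCF map. Polynomials and $z^{-2}$ violate (i) and do not have carpet Julia sets. For all other maps, Lemma 5 and Proposition 9 show that $J(f)$ fails to be a carpet exactly when (S) or (T) holds. ∎

## 5. Counting

From now on $d=2$. We identify each hyperbolic component of type B or D with the unique PCF map in it [R]. Let $N_B(n)$ and $N_D(n,m)$ be the numbers of components with the given exact periods. Period $1$ is allowed in type D. All equivalences respect the labels of the critical points.

We use Thurston's theorem [DH2; Mc2, Appendix B] in the following form. A branched cover of the sphere whose critical points are all periodic is equivalent to a rational map if and only if no multicurve has a Thurston matrix with leading eigenvalue at least $1$. The rational map is then unique up to conjugacy.

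### 5.1 Collapsing an invariant forest

Let $f$ be a degree two branched cover with periodic critical points. An *invariant forest* is a finite disjoint union $G\supset P$ of finite trees, single points allowed, such that:

- each tree meets $P$;
- $f$ maps $G$ homeomorphically onto itself, as a graph automorphism;
- the critical points lie in different trees.

For a tree $T$, let $\hat T\supset T$ be the component of $f^{-1}(fT)$ containing $T$. It is a tree. It maps to $fT$ with degree $d_T=2$ if $T$ contains a critical point, and with degree $d_T=1$ otherwise. The *pattern* of $G$ is the isomorphism class of the system of marked plane trees $T\subset\hat T$ and maps $\hat T\to fT$.

Choose disjoint closed disc neighbourhoods $B_T$ of the trees. The component of $f^{-1}(B_{fT})$ containing $T$ is also a disc neighbourhood of $T$ that meets no other tree. After precomposing $f$ with a homeomorphism isotopic to the identity relative to $G$, we may therefore assume that $f:B_T\to B_{fT}$ is proper of degree $d_T$.

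Now replace $f$ in each $B_T$ by the cone on its boundary values. The resulting branched cover is the *collapse* of $(f,G)$. Its postcritical set is the set of cone points. By the Alexander trick, its Thurston class depends only on the class of $f$ together with the isotopy class of the discs.

**Lemma 10.** *(a) If $f$ is rational, its collapse is equivalent to a rational map.*

*(b) Fix a pattern and the Thurston class of the collapse. There is at most one possible Thurston class for $f$ if the collapse has type D, and there are at most three if it has type B.*

*Proof.* (a) A multicurve for the collapse can be drawn outside the discs. Every disc meets $P$, so it is also a multicurve for $f$. Its preimages and their degrees are the same for both maps, and isotopies relative to the cone points can be performed outside the discs. An obstruction for the collapse would thus be an obstruction for $f$.

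(b) Let $(f_1,G_1)$ and $(f_2,G_2)$ be adjusted as above. Suppose their collapses are equivalent, and let $\iota$ be an isomorphism of their patterns. The equivalence can be given by two isotopic homeomorphisms $\phi_0,\phi_1$ carrying discs to discs, with $\phi_1$ a lift of $\phi_0$.

Change $\phi_0$ inside the discs to a homeomorphism $\psi_0$ that induces $\iota$ on the trees. Lift it to $\psi_1$, so that $\psi_0f_1=f_2\psi_1$ and $\psi_1=\phi_1$ off the preimages of the discs.

If $d_T=1$, then $\psi_1$ induces $\iota$ on $T$. If $d_T=2$, it induces either $\iota$ or $\iota$ followed by the deck involution. Composing $\psi_0$ with a Dehn twist in the annulus $B_{fT}\setminus fT$ exchanges these two possibilities. So we may assume that $\psi_1$ induces $\iota$ on every tree.

Then $\psi_1^{-1}\psi_0$ fixes every vertex and edge of $G_1$, and is isotopic to the identity on the complement of the discs. Relative to $P$ it is therefore isotopic to a product $\tau^k=\prod_T\tau_T^{k_T}$, where $\tau_T$ is the Dehn twist about $\partial B_T$. Thus $f_2$ is equivalent to $f_1\tau^k$.

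Up to isotopy, $\tau_{fT}^{d_T}f_1=f_1\tau_T$. Let $\mathbf e_T$ denote the standard basis vectors. Conjugating $f_1\tau^k$ by $\tau_{fT}^{d_T}$ changes $k$ by $\mathbf e_T-d_T\mathbf e_{fT}$. So the class of $f_1\tau^k$ depends only on the image of $k$ in

$$\mathbb Z^{\{\text{trees}\}}\big/\langle \mathbf e_T-d_T\mathbf e_{fT}\rangle .$$

Each cycle of trees contributes a cyclic factor of order $\prod d_T-1$. This order is $1$ if the cycle contains one critical point, and $3$ if it contains both. ∎

### 5.2 Bounds for the non-carpet components

Let $N_B^*$ and $N_D^*$ count the components that are not carpet components, and let $\varphi$ be Euler's function.

**Proposition 11.** *For $3\le n\le m$,*

$$N_B^*(n)\le (n-1)\varphi(n)+3\sum_{\ell\mid n,\ 1<\ell<n}\frac n\ell\,\varphi\!\left(\frac n\ell\right)N_B(\ell),\tag{1}$$

$$N_D^*(n,m)\le\sum_{\ell\mid n,\ \ell<n}\varphi\!\left(\frac n\ell\right)N_D(\ell,m)+\sum_{\ell\mid m,\ \ell<m}\varphi\!\left(\frac m\ell\right)N_D(n,\ell)+3\cdot2^{m/n}N_B(n).\tag{2}$$

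*Proof.* **Type B.** By Theorem 2, some root has period $\ell<n$, where $\ell\mid n$. The orbit $G$ of its ray consists of $\ell$ stars with $q=n/\ell$ arms each, and their leaves form $P$.

The action of $f$ on these plane stars is determined by two data. One is the rotation number at the root, which has $\varphi(q)$ possible values. The other is the index $j\in\{1,\dots,n-1\}$ with $c_2=f^j(c_1)$.

Suppose $\ell>1$. By Lemma 7, $G$ is an invariant forest. The critical points are leaves, so the two data determine its pattern. The collapse has type B and period $\ell$, and it determines $j$ modulo $\ell$. Lemma 10 now gives at most $3q\varphi(q)N_B(\ell)$ maps.

Suppose $\ell=1$. We claim that the two data determine $f$. Given two maps with the same data, extend the isomorphism of their stars to an orientation-preserving homeomorphism $\psi_0$ of the sphere. The set $G\setminus\{c_1,c_2\}$ is one of the two lifts of the simply connected set $G\setminus\{v_1,v_2\}$. Hence one of the two lifts $\psi_1$ of $\psi_0$ induces the same isomorphism of stars.

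The complement of a star is a disc missing $P$, so $\psi_0$ and $\psi_1$ are isotopic relative to $P$. This proves the claim, and (1) follows.

**Type D.** Suppose a root of the first cycle has period $\ell<n$. Its stars, together with the centers of the second cycle, form an invariant forest. There are at most $\varphi(n/\ell)$ patterns, and the collapse has type D with periods $(\ell,m)$. Lemma 10 gives the first sum in (2). The second sum is obtained in the same way.

For the remaining non-carpet maps, Theorem 2 gives $m=kn$, and a root of the second cycle lies on the boundary of a component of the first. (When $n=m$, the two cycles play symmetric roles in this condition.) The orbit of the corresponding link consists of $n$ trees. Each is made of $k$ links attached to one center of the first cycle. By Lemma 7 this is an invariant forest, and its collapse has type B and period $n$.

Given the collapse, the pattern is determined by the internal angle at which the link ending at $c_2$ leaves the first cycle. This angle is a multiple of $1/(2^k-1)$. Lemma 10 gives at most $3\cdot2^kN_B(n)$ maps. ∎

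### 5.3 Proof of Theorem 4

Let $\nu_q(j)$ be the number of hyperbolic components of period dividing $j$ in a $p/q$-limb of the Mandelbrot set. The explicit formula in [KR, §1.1] gives $\nu_q(j)\le2^{j-q}$ for $j\ge q$, and $\nu_3(m)=2^{m-1}/7+O(1)$. By [KR, Theorem 1.2], for $n\ge3$,

$$E(n):=\sum_{\ell\mid n,\ \ell\ge3}\frac n\ell N_B(\ell)=\frac{7n2^n}{36}-\frac{37\cdot2^n}{108}+\varepsilon_n-\frac12\sum_{q\ge3}\sum_{j=q}^{n-q}\varphi(q)\nu_q(j)\nu_q(n-j),$$

where $\varepsilon_n=\frac12-\frac n4+(-1)^n\left(\frac5{54}-\frac{5n}{36}\right)$. The same paper lists

$$N_B(2),\dots,N_B(8)=1,\ 2,\ 6,\ 20,\ 46,\ 128,\ 284.\tag{3}$$

**(a)** Since $\sum_{q\ge3}(q-1)4^{-q}=7/144$, the last term of $E(n)$ has absolute value at most $\frac7{288}n2^n$. It follows that

$$N_B(n)\le \frac{n2^n}5\quad(n\ge2),\qquad E(n)\ge \frac{n2^n}8\quad(n\ge9).$$

Put

$$s(n)=\sum_{\ell\mid n,\ \ell<n}\varphi(n/\ell)\,2^\ell\ \le\ 2^{n/2}+n2^{n/3}.$$

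By (1) and the upper bound for $N_B$, we have $N_B^*(n)+\big(E(n)-N_B(n)\big)\le n\,s(n)$. Therefore, for $n\ge9$,

$$N_B^*(n)\le n\,s(n),\qquad N_B(n)-N_B^*(n)\ge n\left(\frac{2^n}8-s(n)\right).\tag{4}$$

Since $s(n)=O(2^{n/2})$, this proves (a).

**(b)** We have $N_D(n,m)=O(2^{n+m})$ for all $n,m$ by [KR, Theorem 1.1]. By [GOV], there is $c>0$ such that $N_D(n,m)\ge c\,2^{n+m}$ whenever $\min(n,m)$ is large. Inequality (2) gives

$$N_D^*(n,m)=O\big(s(n)2^m+s(m)2^n+n2^{n+m/n}\big)=O(2^{m+n/2}),$$

which proves (b).

**(c)** We use the Rees–Shishikura–Tan theorem [T, Sh]. Take two PCF quadratic polynomials that are not in conjugate limbs. Glue their filled Julia sets by identifying the landing point of angle $t$ in the first with that of angle $-t$ in the second. The induced map is conjugate to a rational map, their *mating*.

If both critical points are periodic, the formal mating is equivalent to a rational map exactly when the limbs are not conjugate. In that case the semiconjugacy from the formal mating to the mating is a uniform limit of Thurston equivalences.

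We first count the maps of periods $(3,m)$ whose period three components have a fixed root. By Lemma 10, such a map is determined by its pattern and its collapse. The pattern is that of one of the two rabbit polynomials $R$, with rotation number $1/3$ or $2/3$. The collapse is a polynomial $Q$ whose finite critical point has period $m$.

The formal mating of $R$ and $Q$ has an invariant forest consisting of the star of $R$ and the critical cycle of $Q$. This forest has the same pattern, and its collapse is $Q$. So if the pair $(R,Q)$ occurs, Lemma 10(b) shows that the formal mating is equivalent to a rational map. Hence the limbs are not conjugate.

Conversely, suppose the limbs are not conjugate. The semiconjugacy carries the star of $R$ onto a star of rays at a fixed root of the mating. A sufficiently close Thurston equivalence carries the first star into a small disc neighbourhood of the second. It therefore matches the collapsing discs up to isotopy, and the mating has data $(R,Q)$.

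The number of maps with such a fixed root is thus

$$2\cdot\tfrac67\cdot2^{m-1}+O(2^{m/2})=\tfrac{18}{21}\,2^m+O(2^{m/2}).$$

The other non-carpet components are counted by the last two terms of (2), which are $O(2^{m/2})$. Finally, [KR, §1.1] gives $N_D(3,m)=\frac{23}{21}2^m+O(2^{m/2})$. The proportion of carpet components tends to $5/23$. ∎

## 6. Proof of Theorem 3

### Excluded periods

A quadratic map has at most one cycle of period $2$, two cycles of period $3$, and three cycles of period $4$. If the Julia set is a carpet, then no attracting cycle is fixed, all roots have full period, and roots of different components are distinct.

Counting the attracting cycles and the cycles of roots, type C requires two cycles of period $n$. Type B requires four, and so does type D with $n=m$. Period $2$ is excluded in type D as in type C. This proves all the "only if" statements.

### Type B

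For $n=5,6,7,8$, inequality (1) gives $N_B^*(n)\le16,\ 40,\ 36,\ 88$ respectively. Each bound is smaller than the corresponding value in (3).

For $n\ge9$ we have $s(n)<2^n/8$. Indeed $s(9)=28$ and $s(10)=56$, while $2^{n/2}+n2^{n/3}<2^n/8$ for $n\ge11$. So (4) gives a carpet component.

### A family of polynomials

We use standard facts on external rays and Hubbard trees [DH1, M2]. A ray *lands alone* if no other ray has the same landing point.

For $n\ge3$, the $1/(n-1)$-wake contains exactly two angles with denominator $2^n-1$, namely

$$\theta_n^-=\frac3{2^n-1},\qquad\theta_n^+=\frac4{2^n-1}.$$

They are the root angles of a hyperbolic component of period $n$. Let $Q_n$ be its PCF polynomial. The two angles lie in different cycles under doubling. Hence the root of the Fatou component of $Q_n$ containing the critical value has period $n$, and exactly these two rays land there.

The cycles of $-\theta_n^-$ and $-\theta_n^+$ have repeating binary words $1^{n-2}00$ and $1^{n-1}0$. We need three further facts.

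**(F1)** *For a PCF polynomial in the $1/q$-limb, every ray of period less than $q$ lands alone.*

Otherwise the parameter would lie in a wake bounded by parameter rays of that period. But the interval $[1/(2^q-1),\,2/(2^q-1)]$ contains no angle of period less than $q$.

**(F2)** *For $Q_n$, a periodic ray lands alone if its cycle contains an angle in $(t_n,1)$, where $t_n=0.\overline{110^{n-2}}$ in binary.*

The rays of angles $t_n=2^{n-2}\theta_n^-$ and $1/(2^n-1)\equiv2^{n-2}\theta_n^+$ land together at a root. Let $W$ be the open sector that they bound and that contains angle $0$. All rays landing on this cycle of roots have angles in $[1/(2^n-1),\,t_n]$. So the other roots, and their Fatou components, lie outside $W$.

The Hubbard tree therefore has no Julia point in $W$. A periodic point at which two rays land lies on the Hubbard tree, and (F2) follows.

**(F3)** *Suppose a ray of $Q_n$ lands alone on the boundary of a bounded periodic Fatou component. Then its binary expansion does not contain $1111$. If $n\ge4$, it does not contain $111$.*

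By Douady's tuning formula [Do], the expansion is a shift of a concatenation of the words $0^{n-2}11$ and $0^{n-3}100$. Both assertions follow by inspection.

### Type D

We may assume $n\le m$. The pair $(3,4)$ is the example of Milnor and Tan. Let $3\le n\le m$ with $m\ge5$. The polynomials $Q_n$ and $Q_m$ are not in conjugate limbs. Let $f$ be their mating.

The expansions of $-\theta_m^\pm$ contain $111$, so these rays land alone for $Q_n$ by (F2).

The rays $-\theta_n^\pm$ also land alone for $Q_m$. For $n=3$ this is (F1). For $n\ge4$ it is (F2), because $0.\overline{1^{n-1}0}$ and $0.\overline{1^{n-2}00}$ both exceed $t_m$.

Consequently, the gluing class of a root of either polynomial contains no other point of that polynomial's filled Julia set. The roots of $f$ therefore have periods exactly $n$ and $m$. This is condition (i) of Theorem 2.

Now suppose $n\mid m$. The class of the root of $Q_m$ meets the filled Julia set of $Q_n$ only at the landing points of $-\theta_m^\pm$. These expansions contain $111$. If $n=3$, then $m\ge6$ and they contain $1111$. By (F3), neither landing point is on the boundary of a bounded periodic component. So (ii) holds, and $J(f)$ is a carpet.

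### Type C

Let $n\ge3$, and let $Q$ be the PCF polynomial with parameter angle $2^{-n}$. It lies in the $1/(n+1)$-limb. Let $f_0$ be the mating of $Q_n$ and $Q$.

By (F1), the rays $-\theta_n^\pm$ land alone for $Q$. So the internal ray of angle $0$ in the periodic critical component of $f_0$ lands at a repelling point of exact period $n$. By the stability of rays landing at repelling points [DH1], this remains true for nearby maps on the curve $\mathrm{Per}_n(0)$ of maps whose first critical point has period $n$.

The second critical point of $f_0$ eventually lands on a repelling fixed point. By Thurston rigidity, this relation does not persist along a local branch of $\mathrm{Per}_n(0)$. Hence the iterates of that critical point do not form a normal family near $f_0$.

Since $n\ge3$, Montel's theorem gives infinitely many maps, accumulating at $f_0$, for which the second critical point lands on the superattracting cycle. Only finitely many of them have type B. The others have type C and, when close enough to $f_0$, satisfy the conditions of Theorem 2. This completes the proof of Theorem 3. ∎

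**Condition (ii) cannot be dropped.** Mate $Q_4$ with itself. The root with angles $3/15,\,4/15$ in the first copy is glued to the root with angles $12/15,\,1/15$ in the second. The remaining rays of this class have angles $11/15$ and $14/15$, and they land alone by (F2). So the class contains exactly one root from each copy and has period $4$. This map satisfies (i) but not (ii).

## References

- [Da] C. Davis, slides of a talk on carpet matings (joint work with I. Park), Liverpool, 22 June 2022.
- [DFGJ] R. L. Devaney, N. Fagella, A. Garijo, X. Jarque, *Sierpiński curve Julia sets for quadratic rational maps*, Ann. Acad. Sci. Fenn. Math. 39 (2014), 3–22; arXiv:1109.0368.
- [Do] A. Douady, *Algorithms for computing angles in the Mandelbrot set*, in Chaotic Dynamics and Fractals, Academic Press, 1986.
- [DH1] A. Douady, J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. Orsay, 1984–85.
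- [DH2] A. Douady, J. H. Hubbard, *A proof of Thurston's topological characterization of rational functions*, Acta Math. 171 (1993).
- [GOV] T. Gauthier, Y. Okuyama, G. Vigny, *Hyperbolic components of rational maps: quantitative equidistribution and counting*, arXiv:1705.05276.
- [GZZ] Y. Gao, J. Zeng, S. Zhao, *A characterization of Sierpiński carpet rational maps*, arXiv:1511.09191.
- [KR] J. Kiwi, M. Rees, *Counting hyperbolic components*, arXiv:1003.6104.
- [Mc1] C. McMullen, *Automorphisms of rational maps*, in Holomorphic Functions and Moduli I, Springer, 1988.
- [Mc2] C. McMullen, *Complex Dynamics and Renormalization*, Princeton, 1994.
- [M1] J. Milnor, *Geometry and dynamics of quadratic rational maps*, with an appendix by J. Milnor and Tan Lei, Experiment. Math. 2 (1993), 37–83.
- [M2] J. Milnor, *Periodic orbits, external rays and the Mandelbrot set*, Astérisque 261 (2000).
- [M3] J. Milnor, *Hyperbolic components*, with an appendix by A. Poirier, arXiv:1205.2668.
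- [M4] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton, 2006.
- [P1] K. Pilgrim, *Cylinders for iterated rational maps*, thesis, Berkeley, 1994.
- [P2] K. Pilgrim, *Rational maps whose Fatou components are Jordan domains*, Ergodic Theory Dynam. Systems 16 (1996), 1323–1343.
- [P3] K. Pilgrim, *Combinations of Complex Dynamical Systems*, Lecture Notes in Math. 1827, Springer, 2003.
- [R] M. Rees, *Components of degree two hyperbolic rational maps*, Invent. Math. 100 (1990), 357–382.
- [Sh] M. Shishikura, *On a theorem of M. Rees for matings of polynomials*, in The Mandelbrot Set, Theme and Variations, Cambridge, 2000.
- [T] Tan Lei, *Matings of quadratic polynomials*, Ergodic Theory Dynam. Systems 12 (1992).
- [W] G. T. Whyburn, *Topological characterization of the Sierpiński curve*, Fund. Math. 45 (1958), 320–324.
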